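# Relaxed highest-weight modules over W-superalgebras and quasi-lisse vertex superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasetsu and Ridout reduced the classification of simple relaxed highest-weight modules over affine vertex algebras to that of highest-weight modules. We prove this reduction for every W-algebra and W-superalgebra, at every level and for every nilpotent element, and for every quasi-lisse vertex superalgebra. In the quasi-lisse case we show that there are only finitely many parabolic families. The main tool is a version of the theorems of Fernando and Mathieu that holds for all finitely strongly generated vertex superalgebras.

## 1. Introduction

### 1.1. Previous results

Fernando [F] proved that a simple weight module with finite multiplicities over a reductive Lie algebra is the simple quotient of a module parabolically induced from a cuspidal one. Mathieu [M] placed cuspidal modules in coherent families that contain highest-weight modules. Analogues for Lie superalgebras are due to Dimitrov–Mathieu–Penkov [DMP] and Grantcharov [G].

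Kawasetsu and Ridout [KR, Main Theorem 1] deduced the following from [F] and [M]. A simple relaxed highest-weight module that is not highest-weight is a module over a given affine vertex algebra if and only if its parabolic family contains a suitably bounded highest-weight module over that vertex algebra. They name the extension to W-algebras and superalgebras as future work.

Beyond the reductive affine case, the results I know of treat particular algebras:

- classifications for the Bershadsky–Polyakov algebras [FKR, AKR] and the Nappi–Witten algebra [BKRS];
- constructions by inverse reduction, for example for subregular W-algebras of type A [Fe] and for the small N=4 algebra [FRR].

For a general quasi-lisse vertex algebra, Arakawa and Kawasetsu [AK] proved that there are finitely many simple *ordinary* modules.

The arguments in [F, M, KR] use locally ad-nilpotent root vectors and the structure of root systems. Neither is available in a general Zhu algebra.

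### 1.2. Setting

We work over ℂ, and ℕ contains 0. Let $V=\bigoplus_{\Delta\in\frac12\mathbb N}V_\Delta$ be a finitely strongly generated vertex superalgebra, graded by a Hamiltonian, with $V_0=\mathbb C\mathbf 1$. Let $\mathfrak h\subset V_1$ be an even subspace with $\mathfrak h_{(0)}\mathfrak h=0$. We assume that its zero modes act diagonalisably on $V$, with weights in a lattice $Q\subset\mathfrak h^*$. Here a lattice is the ℤ-span of a ℂ-linearly independent set.

We consider positive-energy modules on which all fields are integer-moded. These are Ramond-twisted modules if $V$ has half-integer conformal weights. We use two standard facts about the corresponding Zhu algebra [DSK, Ge].

**(Z1)** Taking top spaces is a bijection from simple positive-energy modules to simple $\mathrm{Zhu}(V)$-supermodules. For a graded ideal $I\subset V$, such a module is a $V/I$-module if and only if the image of $I$ in $\mathrm{Zhu}(V)$ kills its top space.

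**(Z2)** The filtration of $\mathrm{Zhu}(V)$ by conformal weight satisfies $[F_k,F_l]\subset F_{k+l-1}$ for the supercommutator, and $[h,a]=h_{(0)}a$ for $h\in\mathfrak h$. There is a graded Poisson surjection $V/C_2(V)\to\operatorname{gr}\mathrm{Zhu}(V)$.

Let $A=\mathrm{Zhu}(V)\rtimes\mathbb Z/2$ be obtained by adjoining the parity operator, so that supermodules become ordinary $A$-modules. If $V$ is purely even, one may take $A=\mathrm{Zhu}(V)$.

**Weight modules have finite-dimensional weight spaces unless we say otherwise.** A *simple relaxed module* is a simple positive-energy module whose top space is a weight module. For $\Sigma\subset\mathfrak h^*$, write $M_\Sigma=\bigoplus_{\lambda\in\Sigma}M_\lambda$.

A *parabolic* is a submonoid $P\subset Q$ with $P\cup-P=Q$. Put
$$P^0=P\cap-P,\qquad P^+=P\setminus P^0,\qquad A^P=A_{P^0}/(A_{P^0}\cap AA_{P^+}).$$
For an $A$-module $M$, put $M^P=\{v:A_{P^+}v=0\}$. Each simple weight $A^P$-module $N$ equals $M^P$ for a unique simple weight $A$-module $M=L(N)$; see Lemma 2.1.

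A *Borel* is a parabolic $B$ with $B^0=0$. A simple weight module $M$ is *$B$-highest-weight* if $M^B\ne0$. For $A=U(\mathfrak g)$, the $A^P$ are enveloping algebras of Levi subalgebras. For finite W-algebras, these definitions follow [BGK].

A simple weight $A^P$-module, with support in $\mu+P^0$, is called

- *bounded* if its weight multiplicities are bounded;
- *large* if its support is Zariski dense in $\mu+P^0_{\mathbb C}$;
- *cuspidal* if its support contains a coset of a finite-index subgroup of $P^0$.

### 1.3. Results

**Theorem A.** *Let $(V,\mathfrak h)$ be any pair as above.*

1. *Every simple weight $A$-module is $L(N)$ for some parabolic $P$ and some cuspidal $A^P$-module $N$. Cuspidal modules are bounded.*
2. *Let $N$ be a simple large bounded $A^P$-module, and let $r=\operatorname{rank}P^0$. There is a family $(N^z)_{z\in\mathbb C^r}$ of bounded $A^P$-modules, depending polynomially on $z$, with $N\subset N^0$. Its very general member is simple and cuspidal. The simple subquotients of its members are exactly the simple weight modules killed by $\operatorname{Ann}N$.*

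The *parabolic family* $\mathcal F(P,N)$ is the set of modules $L(E)$, where $E$ runs over these simple subquotients. If $r=0$, it is $\{L(N)\}$.

Let $X_V$ be the associated variety, that is, the reduced spectrum of the even part of $V/C_2(V)$. Each $h\in\mathfrak h$ gives a function $\bar h$ on $X_V$. Consider the following condition.

**(Nil)** Let $x\in X_V$ be a zero of all homogeneous Poisson-central functions of positive degree. If $h\in\mathfrak h$ and the vector field $\{\bar h,\cdot\}$ vanishes at $x$, then $\bar h(x)=0$.

In Section 6 we verify (Nil) in two cases:

- $V$ is a graded quotient of $\mathcal W^k(\mathfrak g,f)$. Here $\mathfrak g$ is a simple Lie algebra or a basic classical Lie superalgebra, $f$ is any even nilpotent element, and $k\in\mathbb C$.
- $V$ is quasi-lisse, meaning that $X_V$ has finitely many symplectic leaves.

**Theorem B.** *Assume (Nil).*

1. *Let $N$ be a cuspidal $A^P$-module and let $B\subset P$ be any Borel. There is a simple large bounded $A^P$-module $H$ such that $L(H)$ is $B$-highest-weight, $L(N)\in\mathcal F(P,H)$, and $\operatorname{Ann}L(N)=\operatorname{Ann}L(H)$.*
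2. *Let $I\subset V$ be a graded ideal. A simple relaxed $V$-module is a $V/I$-module if and only if its top space lies in a family $\mathcal F(P,H)$ for which $L(H)$ is highest-weight for a Borel contained in $P$ and is the top space of a $V/I$-module.*

**Theorem C.** *If $V$ is quasi-lisse, then finitely many parabolic families contain the top spaces of all simple relaxed $V$-modules.*

For a simple Lie algebra $\mathfrak g$ and $f=0$, Theorem B(2) is the criterion of [KR, Main Theorem 1]. For affine superalgebras it is close to the results of [DMP, G]. To my knowledge, Theorem B is new for general W-(super)algebras and for general quasi-lisse algebras, as are Theorems A and C in this generality. Proposition 3.3(d) gives a counterpart of [KR, Main Theorem 2] for non-semisimple modules. Section 6 shows that (Nil) cannot be omitted from Theorem B(1).

As in [KR], the highest-weight modules are the input to the classification. The Borels give only finitely many different highest-weight conditions, by Lemma 2.2(e), but they need not be conjugate.

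The twisting in Section 3 is Mathieu's idea. To make it available, we use an elementary form of microlocalisation to show that suitable elements are locally ad-nilpotent *modulo the annihilator* of a large bounded module. A degree estimate for determinants in Section 4 then produces the highest-weight modules.

## 2. Supports and parabolic induction

We work with filtered algebras, with degrees in $\frac12\mathbb Z$. A *datum* consists of a nonnegatively filtered algebra $A$, a subalgebra $R$ with the induced filtration, a linear map $\mathfrak h\to F_1R$ with commutative image, and a lattice $Q\subset\mathfrak h^*$. We require:

- $F_0R=\mathbb C$ and $[F_kR,F_lA]\subset F_{k+l-1}A$;
- $S=\operatorname{gr}R$ is finitely generated, and $\operatorname{gr}A$ is a finite $S$-module;
- $\operatorname{ad}\mathfrak h$ is diagonalisable on $A$, with weights in $Q$.

Then $S$ is a Poisson algebra central in $\operatorname{gr}A$, and $A$ is noetherian. The definitions of Section 1.2 make sense for any datum, and so does (Nil), with $X=\operatorname{Spec}S_{\rm red}$.

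By (Z2), our algebra $A$ gives a datum with $R$ the even part of $\mathrm{Zhu}(V)$. Its variety $X$ is a closed conical Poisson subvariety of $X_V$. Hence $X$ inherits (Nil), and it inherits finiteness of the set of leaves.

Let $Q'\subset Q$ be a subgroup. By Hilbert's finiteness theorem for diagonalisable groups, $(A_{Q'},R_{Q'},\mathfrak h,Q')$ is again a datum, and each $A_{\gamma+Q'}$ is a finite right $A_{Q'}$-module.

Let $N$ be a weight $A_{Q'}$-module supported in $\mu+Q'$. Define $L(N)$ to be the quotient of $A\otimes_{A_{Q'}}N$ by the largest submodule having no weights in $\mu+Q'$. It has finite-dimensional weight spaces, and $L(N)_{\mu+Q'}=N$.

**Lemma 2.1.**

(a) *If $N$ is simple, so is $L(N)$. If $M$ is a simple weight $A$-module with $M_\mu\neq0$, then $M_{\mu+Q'}$ is simple and $M\cong L(M_{\mu+Q'})$. Moreover, $M$ is a subquotient of a weight module $E$ if and only if $M_\mu$ is an $A_0$-subquotient of $E_\mu$. These statements do not require finite multiplicities.*

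(b) *$\operatorname{Ann}L(N)$ is the largest ideal $I\subset A$ with $I_{Q'}\subset\operatorname{Ann}N$. In particular, it depends only on $\operatorname{Ann}N$, and it does so monotonically.*

(c) *A simple weight module $M$ has $M^P\ne0$ if and only if $\operatorname{supp}M\subset\mu-P$ for some $\mu\in\operatorname{supp}M$. In that case $M^P=M_{\mu+P^0}$. If $N$ is a simple weight $A^P$-module, then $L(N)^P=N$.*

*Proof.* Part (a) is standard. It follows from the equality $(Av)_{\mu+Q'}=A_{Q'}v$ for $v$ of weight in $\mu+Q'$.

For (b), note that ideals are $Q$-graded. If $I_{Q'}N=0$, then $IN\subset L(N)$ is a submodule with no weights in $\mu+Q'$. So $IL(N)=IAN=0$. The converse is clear.

For (c), a weight vector in $M^P$ generates $M$, which gives the first two assertions. If $N$ is an $A^P$-module, then $AA_{P^+}N\subset L(N)$ has no weights in $\mu+P^0$, so it is zero. ∎

Fix finitely many generators $s_j$ of $S$, each homogeneous of positive degree and of some weight $\alpha_j$. Put $\Phi=\{\alpha_j\}$. Let $\Lambda_0$ be the intersection of $Q$ with all the finite-index subgroups generated by subsets of $\Phi$. It has finite index in $Q$.

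Let $M$ be a simple weight module and let $v\ne0$ be a weight vector. Filter $M$ by $F_kM=F_kA\cdot v$. Then $\operatorname{gr}M$ is a finite $S$-module. The radical of its annihilator does not depend on $v$, by the usual comparison of good filtrations.

Call $e\in F_kR_\gamma$ *regular* if its degree-$k$ symbol is not nilpotent on $\operatorname{gr}M$. Let $\Phi(M)$ be the set of weights of those $s_j$ that are not nilpotent on $\operatorname{gr}M$. Let $C(M)\subset Q_{\mathbb R}$ be the convex cone generated by $\Phi(M)$.

**Lemma 2.2.** *Let $M$ be a simple weight module.*

(a) *Regular elements act injectively on $M$.*

(b) *$\operatorname{supp}M=\bigcup_i(\mu_i+\mathbb N\Phi(M))$ for finitely many $\mu_i$.*

(c) *$M$ is large if and only if $C(M)$ spans $Q_{\mathbb R}$. If $\lambda+\mathbb N\gamma\subset\operatorname{supp}M$, then $\gamma\in C(M)$.*

(d) *$M$ is cuspidal if and only if $C(M)=Q_{\mathbb R}$. In that case, for each $\gamma\in\Lambda_0$, some element of $A_\gamma$ acts bijectively on $M$. In particular, $M$ is bounded.*

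(e) *$M^P\neq0$ if and only if $\Phi(M)\subset-P$.*

(f) *There is a parabolic $P$, depending only on $\Phi(M)$, such that $M^P$ is a cuspidal $A^P$-module.*

*Proof.* (a) Suppose that $e$ kills a nonzero weight vector, and use that vector as $v$. The symbol of $e$ is central and kills the generator of $\operatorname{gr}M$. So it kills $\operatorname{gr}M$, and $e$ is not regular.

(b) The module $\operatorname{gr}M$ is finite over the subalgebra generated by the non-nilpotent $s_j$. This gives one inclusion, and (a) gives the other.

(c) This follows from (b).

(d) If $M$ is cuspidal, then $C(M)=Q_{\mathbb R}$ by (c). Conversely, if $C(M)=Q_{\mathbb R}$, then the monoid $\mathbb N\Phi(M)$ is a subgroup of finite index, and so contains $\Lambda_0$. Thus $M$ is cuspidal. For $\gamma\in\Lambda_0$, part (a) gives injective operators of weights $\gamma$ and $-\gamma$. They are bijective because the weight spaces are finite-dimensional.

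(e) Use (b) and Lemma 2.1(c). For the "if" direction, take a largest $\mu_i$ in the total preorder defined by $P$.

(f) Put $C=C(M)$ and $W=C\cap-C$. Take a very general real linear form $\nu$ that vanishes on $W$ and is negative on $C\setminus W$. Then $P=\{\gamma\in Q:\nu(\gamma)\ge0\}$ has $P^0=W\cap Q$, and $M^P\ne0$ by (e). The set $\Phi(M)\cap W$ generates the face $W$ as a cone. So $\mathbb N(\Phi(M)\cap W)$ is a finite-index subgroup of $P^0$, and it preserves $\operatorname{supp}M^P$. ∎

This proves Theorem A(1).

## 3. Coherent families

In this section $r=\operatorname{rank}Q\geq1$, the module $N$ is simple, large and bounded, and $J=\operatorname{Ann}N$. Fix $\mu\in\operatorname{supp}N$.

Call $\gamma\in Q$ *generic* if it lies in no proper subspace of $Q_{\mathbb R}$ spanned by a subset of $\Phi$. A *frame* is a list of elements $e_i\in F_{k_i}R_{\beta_i}$, for $1\le i\le t$ and with $k_i>0$, such that

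- $\beta_1,\dots,\beta_r$ form a basis of $Q_{\mathbb R}$;
- the product $e=e_1\cdots e_t$ is regular, of degree $k=\sum k_i$ and weight $\beta=\sum\beta_i$.

**Lemma 3.1.** *If $\gamma\in Q\cap C(N)$ is generic, there is a frame for which $\beta$ is a positive multiple of $\gamma$.*

*Proof.* The module $(\operatorname{gr}N)_{\mu+\mathbb Z\gamma}$ is finite over $S_{\mathbb Z\gamma}$, and it has weights $\mu+n\gamma$ with $n$ arbitrarily large. The algebra $S_{\mathbb Z\gamma}$ is generated by finitely many monomials in the $s_j$. Hence one of these monomials, whose weight is a positive multiple of $\gamma$, is not nilpotent on $\operatorname{gr}N$. The weights of its factors span $Q_{\mathbb R}$ because $\gamma$ is generic. Reorder the factors and lift them to $R$. ∎

Such a $\gamma$ exists because $N$ is large. Fix a frame. For $z\in\mathbb C^r$, write $[z]=\sum_{i\le r}z_i\beta_i$, and put $\Lambda_e=[\mathbb Z^r]$. Let $\ell$ be the linear form on $Q_{\mathbb R}$ with $\ell(\beta_i)=k_i$ for $i\le r$.

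**Lemma 3.2.** *There is a separated filtration of $N$ whose degree function $\delta$ satisfies*
$$\delta(aw)\le l+\delta(w)\quad(a\in F_lA),\qquad \delta(e_iw)=k_i+\delta(w).\tag{1}$$
*Moreover, there is a constant $c$ such that*
$$|\delta(w)-\ell(\lambda-\mu)|\le c\qquad(0\ne w\in N_\lambda).\tag{2}$$

*Proof.* Let $\deg$ be the degree function of the filtration $F_\bullet A\cdot v$. The sequence $u_n(w)=\deg(e^nw)-nk$ is nonincreasing. Let $\delta(w)\in\frac12\mathbb Z\cup\{-\infty\}$ be its limit. We have
$$e^na=\sum_j\binom nj(\operatorname{ad}e)^j(a)\,e^{n-j},\qquad(\operatorname{ad}e)^j(a)\in F_{l+j(k-1)}A.\tag{3}$$
Hence $u_n(aw)\le l+\max_{j\le n}(u_{n-j}(w)-j)$. Treating $j\le n/2$ and $j>n/2$ separately gives $\delta(aw)\le l+\delta(w)$.

It follows that $\{\delta=-\infty\}$ is a submodule. Regularity of $e$ gives $\delta(v)=0$, so this submodule is zero.

Clearly $\delta(ew)=k+\delta(w)$. Let $e'$ be the product of the factors other than $e_i$. Then $e\equiv e'e_i$ modulo $F_{k-1}A$, so
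$$k+\delta(w)\le\max\{k-k_i+\delta(e_iw),\ k-1+\delta(w)\}.$$
This completes the proof of (1).

In each of the finitely many $\Lambda_e$-cosets that meet $\operatorname{supp}N$, choose a weight $\lambda$ of maximal multiplicity. For $n\in\mathbb N^r$, the injection $e_1^{n_1}\cdots e_r^{n_r}:N_\lambda\to N_{\lambda+[n]}$ is then bijective. Every weight vector can be moved into one of these spaces by applying $e_1,\dots,e_r$. These operators preserve the difference in (2). Finally, $\delta$ takes finitely many values on each chosen $N_\lambda$. This proves (2). ∎

### Localisation

Applying (2) to $e_i^nw$ shows that $\ell(\beta_i)=k_i$ for all $i\le t$. So $\ell(\beta)=k$. The bound (2) also gives the following vanishing statement.

**(V)** An operator of weight $\gamma$ that raises $\delta$ by at most $l$ is zero if $l<\ell(\gamma)-2c$.

For $a\in F_lA_\gamma$, the element $(\operatorname{ad}e)^j(a)$ has weight $\gamma+j\beta$ and degree at most $l+jk-j$. By (V), it kills $N$ for large $j$. Thus **$e$ is locally ad-nilpotent on $A/J$**, and its powers form an Ore set there.

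Let $\widetilde N=N[e^{-1}]$, which contains $N$. It is bounded, since $\widetilde N_\lambda$ is the increasing union of the spaces $e^{-n}N_{\lambda+n\beta}$.

Extend $\delta$ by $\delta(e^{-n}w)=\delta(w)-nk$. Then (2) persists. The inequality in (1) persists by (3), in which the range of $j$ is now bounded independently of $n$. The equality in (1) follows as before. So each $e_i$ is injective on $\widetilde N$. Their product is bijective, so each $e_i$ is bijective.

In particular, $\dim\widetilde N_\lambda$ is constant on $\Lambda_e$-cosets. For a given $\lambda$, we have $N_{\lambda+p\beta}=\widetilde N_{\lambda+p\beta}$ for some $p$ with $p\beta\in\Lambda_e$. Applying $e_1,\dots,e_r$ gives
$$N_{\lambda+[n]}=\widetilde N_{\lambda+[n]}\quad\text{whenever all coordinates of }n\in\mathbb Z^r\text{ are large}.\tag{4}$$

### Twisting

Let $D\subset\operatorname{End}\widetilde N$ be the algebra generated by the image of $A$ and the $e_i^{-1}$. Give elements of $F_lA$ degree $l$, and give $e_i^{-1}$ degree $-k_i$. Let $G_lD$ be the span of the products of total degree at most $l$. By (1) and (V), $G_lD_\gamma=0$ for $l<\ell(\gamma)-2c$.

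The automorphism $\theta_i(b)=e_i^{-1}be_i$ satisfies $(\theta_i-1)G_lD\subset G_{l-1}D$. It suffices to check this on generators, where
$$\theta_i(a)-a=e_i^{-1}[a,e_i],\qquad\theta_i(e_j^{-1})-e_j^{-1}=-e_i^{-1}e_j^{-1}[e_j,e_i]e_j^{-1}.$$
So $\theta_i$ is locally unipotent, and $\theta_i^y=\sum_j\binom yj(\theta_i-1)^j$, for $y\in\mathbb C$, is a one-parameter group of automorphisms. Put $\theta^z=\theta_1^{z_1}\cdots\theta_r^{z_r}$. For $b\in G_lD$ we have a finite expansion
$$\theta^z(b)=\sum_{m\in\mathbb N^r}z^mb_m,\qquad b_m\in G_{l-|m|}D.\tag{5}$$

Let $N^z$ be the space $\widetilde N$, with $a\in A$ acting by $\theta^z(a)$. Since $\theta^z(h)=h+[z](h)$, the subspace $\widetilde N_\lambda$ has weight $\lambda+[z]$ in $N^z$. For $b\in D_0$, write $\rho_\lambda^z(b)=\theta^z(b)|_{\widetilde N_\lambda}$.

The $e_i$ need not commute. Nevertheless, we have the following two facts.

**(T1)** For $n\in\mathbb Z^r$, $\theta^n$ is conjugation by a unit of weight $[n]$. Thus $\rho^n_\lambda(b)$ is conjugate to the action of $b$ on $\widetilde N_{\lambda+[n]}$. Inner automorphisms form a normal subgroup, so $N^{z+n}\cong N^z$. The weight space $N^z_{\lambda+[z+n]}$ is therefore isomorphic to $\rho_\lambda^{z+n}$ as an $A_0$-module.

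**(T2)** For $\lambda,\lambda'\in\mu+Q$, the map $\theta^z:A_{\lambda'-\lambda}\to\operatorname{Hom}(\widetilde N_\lambda,\widetilde N_{\lambda'})$ is surjective for $z$ in a nonempty Zariski open set. Openness follows from (5). The set contains all large integral $z$, by (4), (T1) and the Jacobson density theorem for $N$.

**Proposition 3.3.**

(a) *For $z$ outside a countable union of hypersurfaces, $N^z$ is simple and cuspidal.*

(b) *The simple subquotients of the modules $N^z$ are exactly the simple weight modules killed by $J$. This remains true if infinite multiplicities are allowed.*

(c) *Such a module has annihilator exactly $J$ if and only if it is large.*

(d) *Let $E$ be a weight $A$-module whose weight spaces have the same $A_0$-composition factors as those of $N^z$. If every nonzero submodule of $E$ has Zariski dense support in $\mu+Q_{\mathbb C}$, then $JE=0$.*

*Proof.* (a) Impose (T2) for all pairs $\lambda,\lambda'$. Then $N^z$ is simple, and its support is $\Lambda_e$-stable.

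(b) By construction, $JN^z=0$. For the converse, let $K=\bigoplus_\lambda\widetilde N_\lambda\otimes\mathbb C[z]$, where $\lambda$ runs over representatives of $(\mu+Q)/\Lambda_e$. Let $A_0$ act on $K$ through the $\rho_\lambda^z$. By (T1), its annihilator is $J_0$.

The algebra $\operatorname{Sym}\mathfrak h$ acts centrally, and $K$ is finite over it because $\beta_1,\dots,\beta_r$ are linearly independent. Acting on a finite generating set embeds $A_0/J_0$ in a finite direct sum of copies of $K$.

Let $E$ be a simple weight module killed by $J$, with $E_\eta\ne0$. Then the simple $A_0$-module $E_\eta$ is a subquotient $K'/K''$ of $K$. Let $\mathfrak m\subset\operatorname{Sym}\mathfrak h$ be the maximal ideal of $\eta$. By the Artin–Rees lemma, $K'\cap\mathfrak m^pK\subset\mathfrak mK'\subset K''$ for large $p$. So $E_\eta$ is a subquotient of $K/\mathfrak m^pK$, and hence of $K/\mathfrak mK$. The latter is a finite direct sum of weight spaces $N^z_\eta$. Now apply Lemma 2.1(a).

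(c) If $E$ is not large, then some element of $\operatorname{Sym}\mathfrak h$ kills $E$ but not $N$.

Suppose that $E$ is a large simple subquotient of $N^z$, with annihilator $J'$. For some $\lambda$, the set of $y\in z+\mathbb Z^r$ with $E_{\lambda+[y]}\ne0$ is Zariski dense. By (T2), $\rho_\lambda^y$ is irreducible for a dense subset of these $y$, and it is then isomorphic to $E_{\lambda+[y]}$. So $\rho^y_\lambda(J'_0)=0$ for all $y$.

By (4), $J'_0$ kills a nonzero weight space $N_{\lambda'}$. The submodule $J'N=J'N_{\lambda'}$ therefore misses the weight $\lambda'$, so it is zero. Hence $J'=J$.

(d) Write $J=\sum a_iA$, with finitely many $a_i\in J_{\gamma_i}$. By (T1) and (T2), the following holds for weights $\eta$ outside a hypersurface. The spaces $E_\eta$ and $E_{\eta+\gamma_i}$ are simple or zero, and if both are nonzero, then $A_{\gamma_i}A_{-\gamma_i}$ acts nontrivially on the second.

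When both are nonzero, $A_{-\gamma_i}$ thus kills no nonzero vector of $E_{\eta+\gamma_i}$. But $A_{-\gamma_i}a_i\subset J_0$ kills the simple module $E_\eta$. So in every case $a_iE_\eta=0$. The support of the submodule $JE=\sum a_iE$ is therefore not dense, and $JE=0$. ∎

Applying parts (a) and (b) to the datum $A_{P^0}$ proves Theorem A(2). The case $r=0$ is immediate, since $N$ is then finite-dimensional. In the situation of (d), Lemma 2.1(b) shows that $L(E)$ is a $\mathrm{Zhu}(V/I)$-module whenever $L(N)$ is.

**Lemma 3.4.** *Let $\Lambda\subset\Lambda_e$ be a subgroup of finite index, let $\gamma\in\Lambda$, and let $\eta\in\operatorname{supp}N^z$. There are $\eta'\in\eta+\Lambda$ and a simple subquotient $E$ of $N^z$ such that*
$$\dim E_{\eta'}=\dim N^z_\eta,\qquad\eta'+\mathbb N\gamma\subset\operatorname{supp}E.$$

*Proof.* By (T1) and (T2), there are $a\in A_\gamma$, $b\in A_{-\gamma}$ and a nonzero polynomial $q$ on $\mu+Q_{\mathbb C}$ with the following property. If $\eta'\in\eta+\Lambda$ and $q(\eta')\ne0$, then $N^z_{\eta'}$ is simple and $ba$ is invertible on it.

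Choose such an $\eta'$. After adding a large multiple of $\gamma$, we may assume that $q(\eta'+p\gamma)\ne0$ for all $p\in\mathbb N$. The spaces $N^z_{\eta'+p\gamma}$ all have the same dimension, so $a$ and $b$ are bijections between consecutive ones. Hence every $b^pa^p$ is invertible on $N^z_{\eta'}$. The simple subquotient $E$ with $E_{\eta'}\cong N^z_{\eta'}$ therefore satisfies $a^pE_{\eta'}\neq0$ for all $p$. ∎

## 4. Degenerating a cuspidal module

**Proposition 4.1.** *Assume (Nil). Let $N$ be a cuspidal $A^P$-module, with $P^0\ne0$. There is a simple non-cuspidal weight $A^P$-module with the same annihilator as $N$.*

*Proof.* We apply Sections 2 and 3 to the datum $A_{P^0}$. In particular, "generic" and $\Lambda_0$ refer to this datum. The letters $S$ and $X$ still refer to the original one.

Choose a generic $\gamma_0\in P^0$. By Lemma 3.1, there are frames $(e_i)$ and $(f_i)$ whose products $e$ and $f$ have weights that are positive multiples of $\gamma_0$ and $-\gamma_0$, respectively. Both products are bijective on $N$, because the multiplicities of $N$ are $\Lambda_0$-periodic. So $\widetilde N=N$ for both frames.

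Put $\Lambda=\Lambda_e\cap\Lambda_f\cap\Lambda_0$ and $d=\dim N_\mu$. We use the notation of Section 3 for the first frame, and write $\rho^z=\rho_\mu^z$.

For $b\in D_0$, define a polynomial $\Delta(b)$ on $\mu+P^0_{\mathbb C}$ by
$$\Delta(b)(\mu+[z])=\det\rho^z(b).$$
By (T1), its value at $\lambda\in\mu+\Lambda$ is $\det(b|N_\lambda)$. Define $\Delta'$ in the same way using the second frame.

**Step 1: leading terms.** Choose a basis $w_1,\dots,w_d$ of $N_\mu$ adapted to the $\delta$-filtration. Let $b\in G_lD_0$. By (5), the $(p,q)$ entry of $\rho^z(b)$ has degree at most $l+\delta(w_q)-\delta(w_p)$ in $z$. Let $\tau_l(b)$ be the matrix of homogeneous components of exactly these degrees. A component of negative or non-integral degree is zero.

Then $\tau_{l+l'}(bb')=\tau_l(b)\tau_{l'}(b')$, and $\tau_l$ vanishes on $G_{l'}D_0$ for $l'<l$. Furthermore:

- $\deg\Delta(b)\le dl$, and the component of degree $dl$ is $\det\tau_l(b)$;
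- $\deg\operatorname{tr}\rho^z(b)\le l$, and the component of degree $l$ is $\operatorname{tr}\tau_l(b)$.

We obtain an algebra homomorphism $\tau:S_0\to\mathrm{Mat}_d(\mathbb C[z])$ with $\tau(\bar h)=[z](h)\,\mathrm{Id}$. Here $S_0$ is the weight-zero part of $S$.

**Step 2: Poisson-central functions act nilpotently.** A homogeneous Poisson-central function on $X$ of degree $l>0$ has weight zero. Lift it to $\varphi\in S_0$, and then to $a\in F_lR_0$.

The symbol of $[a,e_i]$ in degree $l+k_i-1$ is nilpotent. Put
$$b=\theta_i(a)-a=e_i^{-1}[a,e_i]\in G_{l-1}D_0.$$
We have $b^m\equiv e_i^{-m}[a,e_i]^m$ modulo lower filtration degree. So $\tau_{l-1}(b)$ is nilpotent.

Let $T(z)=\operatorname{tr}\rho^z(a)$, and let $\varepsilon_i$, for $i\le r$, be the standard basis of $\mathbb Z^r$. By (T1),
$$T(z+\varepsilon_i)-T(z)=\operatorname{tr}\rho^z(b)$$
for integral $z$, and hence for all $z$. Taking components of degree $l-1$ gives
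$$\partial_{z_i}\operatorname{tr}\tau(\varphi)=\operatorname{tr}\tau_{l-1}(b)=0.$$
Since $\operatorname{tr}\tau(\varphi)$ is homogeneous of positive degree, it is zero. The same argument applies to every power of $\varphi$. Hence $\tau(\varphi)$ is nilpotent.

**Step 3: using (Nil).** Choose $z^0$ such that $\xi=[z^0]$ lies in no proper subspace of $P^0_{\mathbb C}$ spanned by elements of $P^0$. Simultaneously triangularise the commuting matrices $\tau(s)(z^0)$, for $s\in S_0$. This gives characters $\chi_1,\dots,\chi_d$ of $S_0$.

For $\chi=\chi_p$, consider the group
$$\Gamma_p=\{\gamma\in Q:\chi(S_{-\gamma}S_\gamma)\ne0\}.$$
It lies in $P^0$, because $R_{-\gamma}R_\gamma$ kills $N$ for $\gamma\in P^+$. We claim that it has finite index in $P^0$.

The ideal of $S$ generated by $\ker\chi$ and the $S_\gamma$ with $\gamma\notin\Gamma_p$ has weight-zero part $\ker\chi$. It is therefore proper, and it vanishes at some $x\in X$. By Step 2, all homogeneous Poisson-central functions of positive degree vanish at $x$.

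Suppose that $h\in\mathfrak h$ is annihilated by $\Gamma_p$. Then $\{\bar h,s\}(x)=\gamma(h)s(x)=0$ for every $\gamma$ and every $s\in S_\gamma$. By (Nil), $\xi(h)=\bar h(x)=0$. So $\xi$ lies in the span of $\Gamma_p$, which proves the claim.

**Step 4: a nonconstant determinant.** Take a positive multiple $\gamma$ of $\gamma_0$ that lies in every $\Gamma_p$. For each $p$, choose homogeneous $s_p\in S_\gamma$ and $s_p'\in S_{-\gamma}$ with $\chi_p(s_p's_p)\ne0$.

Replace these elements by a common power, and $\gamma$ by the corresponding multiple. We may then assume that:

- their degrees are integers;
- $\gamma\in\Lambda$;
- $\gamma$ and $-\gamma$ are the weights of a power $\hat e$ of $e$ and a power $\hat f$ of $f$.

Let $\kappa,\kappa'>0$ be the degrees of $\hat e,\hat f$. After multiplying by powers of some $\bar h$ with $\xi(h)\ne0$, we may also assume that all the $s_p$ and $s_p'$ have the same degree $l$.

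General elements $s\in S_\gamma$ and $s'\in S_{-\gamma}$ of degree $l$ now satisfy $\chi_p(s's)\ne0$ for all $p$. Let $a_0,b_0\in F_lR$ be lifts of $s,s'$ of the same weights. By Step 1, $\deg\Delta(b_0a_0)=2dl$.

For arbitrary $a\in A_\gamma$ and $b\in A_{-\gamma}$, we have $ba=(b\hat f^{-1})(\hat f\hat e)(\hat e^{-1}a)$ on $N$. Hence
$$\Delta(ba)=\Delta'(b\hat f^{-1})\,\Delta(\hat f\hat e)\,\Delta(\hat e^{-1}a),\tag{6}$$
first on $\mu+\Lambda$, and then identically. For $(a,b)=(a_0,b_0)$, the outer factors have degrees at most $d(l-\kappa')$ and $d(l-\kappa)$. Therefore
$$\deg\Delta(\hat f\hat e)\ge d(\kappa+\kappa')>0.$$
Let $\eta=\mu+[z]$ be a zero of $\Delta(\hat f\hat e)$. By (6), no product $ba$ with $a\in A_\gamma$ and $b\in A_{-\gamma}$ is invertible on $N^z_\eta$.

**Step 5: conclusion.** Take $E$ and $\eta'$ as in Lemma 3.4. The cone $C(E)$ contains the generic vector $\gamma$, so $E$ is large. By Proposition 3.3(c), $\operatorname{Ann}E=\operatorname{Ann}N$. In particular, $E$ is an $A^P$-module.

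Suppose that $E$ is cuspidal. Since $\eta'-\eta\in\Lambda_0$, Lemma 2.2(d) gives $\dim E_\eta=\dim E_{\eta'}=d$. So $E_\eta\cong N^z_\eta$. The same lemma gives $a\in A_\gamma$ and $b\in A_{-\gamma}$ that act bijectively on $E$. This contradicts Step 4. ∎

## 5. Proofs of Theorems B and C

The parabolics $P'\subset P$ correspond to the parabolics of the lattice $P^0$ under $P'\mapsto P'\cap P^0$. For a simple weight $A^P$-module $H$, we have $L(H)^{P'}=H^{P'\cap P^0}$.

### Proof of Theorem B

For (1), put $J=\operatorname{Ann}N$. We may assume that $P^0\ne0$. By Proposition 3.3, every simple weight $A^P$-module $H$ with annihilator $J$ is large and bounded, and satisfies $L(N)\in\mathcal F(P,H)$. By Lemma 2.1(b), it also satisfies $\operatorname{Ann}L(H)=\operatorname{Ann}L(N)$. It remains to find such an $H$ that is highest-weight for the prescribed Borel.

*Existence for some Borel.* Consider pairs $(H,P')$ with $\operatorname{Ann}H=J$, $P'\subset P$ and $L(H)^{P'}\ne0$. Choose one for which $\operatorname{rank}P'^0$ is minimal. By Lemma 2.2(f) and minimality, $N'=L(H)^{P'}$ is cuspidal.

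Suppose that $P'^0\ne0$. Proposition 4.1 gives a non-cuspidal simple $A^{P'}$-module $E$ with $\operatorname{Ann}E=\operatorname{Ann}N'$. Apply the construction $L$ from $A_{P'^0}$ to $A_{P^0}$ to $E$, and call the result $H'$. By Lemma 2.1(b), $\operatorname{Ann}H'=J$. By Lemma 2.2(f) applied to $E$, there is a parabolic $P''\subset P'$ with $\operatorname{rank}P''^0<\operatorname{rank}P'^0$ and $L(H')^{P''}\neq0$. This contradicts minimality. So $P'$ is a Borel.

*Changing the Borel.* We now work entirely in the datum $A_{P^0}$. By Gordan's theorem of the alternative, the signs that a Borel assigns to $\Phi\setminus\{0\}$ are the signs of some real linear form. So each Borel determines a chamber of the arrangement of hyperplanes orthogonal to $\Phi\setminus\{0\}$. By Lemma 2.2(e), the highest-weight condition depends only on this chamber. It therefore suffices to cross one wall.

Let $H$ be highest-weight for one chamber. Take a very general form $\nu_0$ on a wall of that chamber, and put $P_1=\{\nu_0\ge0\}$. Then $P_1^0=\mathbb Z\alpha$, where we take $\alpha$ positive on the given chamber. The module $N_1=H^{P_1}$ is simple and bounded, and its weights are bounded above in the direction $\alpha$.

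We claim that there is a simple $A_{\mathbb Z\alpha}$-module $E$, with the same annihilator as $N_1$, whose weights are bounded below. If $N_1$ is finite-dimensional, take $E=N_1$.

Otherwise $N_1$ is large, and the weights of any frame for it are negative multiples of $\alpha$. Lemma 3.4, with $z=0$, gives a simple subquotient $E$ of $\widetilde N_1$ whose weights are unbounded above. It is large, so $\operatorname{Ann}E=\operatorname{Ann}N_1$. Since $E\not\cong N_1$, it is a subquotient of $\widetilde N_1/N_1$. The weights of this quotient are bounded below, by (4). This proves the claim.

Now $L(E)$ has annihilator $J$, by Lemma 2.1(b). It is highest-weight for the Borel $P_1^+\cup\mathbb N(-\alpha)$, whose chamber lies across the wall. This proves (1).

For (2), the "only if" direction follows from Theorem A(1), part (1) and (Z1). Conversely, every member of $\mathcal F(P,H)$ is killed by $\operatorname{Ann}L(H)$, by Lemma 2.1(b). So (Z1) gives the "if" direction. ∎

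### Proof of Theorem C

We use a theorem of Etingof and Schedler [ES, Theorem 1.1], which they also extend to non-reduced schemes:

> If $Y$ is an affine Poisson scheme of finite type with finitely many symplectic leaves, and $K$ is a coherent Poisson module, then $K/\{\mathcal O(Y),K\}$ is finite-dimensional.

Put $\mathfrak a=\sum_{\gamma\ne0}S_{-\gamma}S_\gamma$. This is a Poisson ideal of $S_0$, and $Y=\operatorname{Spec}(S_0/\mathfrak a)$ is the fixed scheme of the torus with character lattice $Q$.

This torus preserves each leaf of $X$. Its fixed locus in a leaf is smooth and symplectic, and has finitely many components. The tangent spaces of that fixed locus are spanned by the Hamiltonian vector fields of invariant functions. So $Y$ has finitely many leaves.

Let $B$ be a Borel, and give $A^B$ the quotient filtration. Then $K=\operatorname{gr}A^B$ is a finite Poisson $S_0$-module. For $\gamma\in B^+$, the products $R_{-\gamma}R_\gamma$ vanish in $A^B$. So $\mathfrak aK=\{\mathfrak a,K\}=0$, and $K$ is a coherent Poisson module on $Y$.

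The finite-dimensional space $K/\{S_0,K\}$ surjects onto $\operatorname{gr}(A^B/[A^B,A^B])$. By linear independence of characters, $A^B$ has finitely many simple finite-dimensional modules. Hence there are finitely many simple $B$-highest-weight $A$-modules.

By Lemma 2.2(f), finitely many parabolics $P$ suffice in Theorem A(1). Fix a Borel inside each. Condition (Nil) holds by Section 6, so Theorem B(1) completes the proof. ∎

## 6. The condition (Nil)

**Quasi-lisse algebras.** When there are finitely many leaves, they are smooth locally closed subvarieties [BG]. A zero of $\{\bar h,\cdot\}$ is a critical point of the restriction of $\bar h$ to its leaf. So $\bar h$ takes finitely many values on the zero set of this vector field. That set is conical and $\bar h$ has positive degree, so $\bar h$ vanishes on it. This proves (Nil).

**W-algebras and W-superalgebras.** Give $\mathcal W^k(\mathfrak g,f)$ the Dynkin grading. Let $\mathfrak h$ be a Cartan subalgebra of the centraliser in $\mathfrak g_{\bar0}$ of an $\mathfrak{sl}_2$-triple through $f$. The case $f=0$ is the affine vertex superalgebra.

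The associated variety is the Slodowy slice at $f$ in $\mathfrak g_{\bar0}$, with its standard Poisson structure [DSK, Na]. Up to sign, $\bar h$ is the function $(h|\cdot)$, and its Hamiltonian vector field is $x\mapsto[h,x]$. Homogeneous invariant polynomials on $\mathfrak g_{\bar0}$ restrict to homogeneous Poisson-central functions on the slice.

A point $x$ as in (Nil) is therefore nilpotent and commutes with $h$. So $x\in[\mathfrak c,\mathfrak c]$, where $\mathfrak c$ is the reductive centraliser of $h$ in $\mathfrak g_{\bar0}$. Invariance of the form gives $(h|x)=0$. This proves (Nil) at every level, including the critical one. The condition passes to graded quotients, since their associated varieties are closed conical Poisson subvarieties.

**The condition cannot be omitted.** Consider the Nappi–Witten Lie algebra, with $[j,e]=e$, $[j,f]=-f$, $[e,f]=i$ and $i$ central. Take $\mathfrak h=\langle j,i\rangle$. Its enveloping algebra is the Zhu algebra of the vertex algebra studied in [BKRS].

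The formulas $e=x$, $f=x^{-1}$, $j=x\partial_x$, $i=0$ make $\mathbb C[x^{\pm1}]$ a simple cuspidal module. Its annihilator contains $ef-1$ and $fe-1$. So $e$ and $f$ are bijective on every module with this annihilator, and no such module is highest-weight. Thus Theorem A holds for this vertex algebra, but the conclusion of Theorem B(1) fails.
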